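\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
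\newcommand{\fS}{\mathfrak{S}}

\title{Trianguline tangent spaces of non-generic $B$-pairs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the first order deformations of a trianguline $B$-pair $W$ are spanned by trianguline ones. Nakamura proved this for benign $B$-pairs over any $p$-adic field. We assume only that $W$ has no rank two subquotient which is an obstructed direct sum, and we prove that the spanning property holds if and only if $W_e$ is a direct sum of rank one objects. The weights are arbitrary, and $W$ need not be de Rham. We also show that the condition on Frobenius eigenvalues can be deleted from Nakamura's theorem. Finally, over every $p$-adic field we construct a crystalline representation with regular weights and distinct Frobenius eigenvalues for which the spanning property fails.
\end{abstract}

\maketitle
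\pagestyle{plain}
\footnote{2020 Mathematics Subject Classification 11F80 (primary), 11F85, 11S25 (secondary).
Keywords: $p$-adic Hodge theory, trianguline representations, $B$-pairs, infinite fern.}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Background.}
Let $K$ be a finite extension of $\Qp$ and let $W$ be a split trianguline $E$-$B$-pair of $G_K$. We write $t(W)$ for the space of first order deformations of $W$. For a triangulation $\cT$ of $W$, let $t_{\cT}(W)\subseteq t(W)$ be the subspace of deformations to which $\cT$ lifts. This article is about the equality
\begin{equation}\tag{$*$}\label{star}
\sum_{\cT}t_{\cT}(W)=t(W),
\end{equation}
where $\cT$ runs over all triangulations. It is the local ingredient of the infinite fern method for proving Zariski density of crystalline or automorphic points.

We first describe what is known. Suppose that $W$ has rank $n$ and becomes crystalline over a finite totally ramified abelian extension $K'$ of $K$. Suppose also that $D^{K'}_{\cris}(W)=\bigoplus_{i=1}^n(K_0\otimes_{\Qp}E)e_i$, where each summand is stable under $\varphi$ and $\mathrm{Gal}(K'/K)$, and $\varphi^f(e_i)=\alpha_ie_i$. Each ordering $\tau\in\fS_n$ of the summands gives a triangulation $\cT_{\tau}$. Let $k_{1,\sigma}\geqq\cdots\geqq k_{n,\sigma}$ be the Hodge-Tate weights at the embedding $\sigma$. In [Na10], $W$ is called twisted benign when
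\begin{itemize}
\item[(B1)] $\alpha_i/\alpha_j\notin\{1,q,q^{-1}\}$ for $i\neq j$,
\item[(B2)] $k_{1,\sigma}>\cdots>k_{n,\sigma}$ for all $\sigma$,
\item[(B3)] the $i$-th graded piece of $\cT_{\tau}$ has weight $k_{i,\sigma}$ for all $\tau$, $i$ and $\sigma$.
\end{itemize}
Nakamura proved (\ref{star}) under these three conditions ([Na10, Theorem 4.21], see also [Na13]), extending Chenevier's theorem for $K=\Qp$ ([Ch11, Theorem 3.19]). For crystalline $W$, Hellmann, Margerin and Schraen [HMS22] removed (B3). They use the local model of [BHS19], together with a theorem on intersections of Borel subalgebras, and they work with the somewhat larger spaces in which the triangulation has to lift only after inverting $t$. Hernandez and Schraen [HS22, Proposition 3.7] refined their result, and Breuil and Ding [BD25] study trianguline deformations for critical refinements in connection with Hodge parameters. These works keep (B1) and (B2). For non-critical semistable representations of $G_{\Qp}$ with regular weights and distinct Frobenius eigenvalues, He [He26] relates the sum in (\ref{star}) to a sum of intersections of Borel subalgebras.

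Here we treat repeated weights, repeated eigenvalues, eigenvalues of ratio $q$, and $B$-pairs which are not de Rham. The ratio $q$ is the main difficulty. It produces obstruction classes, so the local model of [BHS19] does not apply. The simplest statement one could hope for is that a crystabelline $W$ satisfies (\ref{star}) exactly when $\varphi^f$ is semisimple. We show that this is false, and that it becomes true once a single kind of rank two subquotient is excluded.

\subsection{Overview.}

In \S 2 we study the cohomology of $B$-pairs, with attention to the following two classes.

\begin{defn}\label{maindef}
\begin{itemize}
\item[(1)] An $E$-$B$-pair $W=(W_e,W^+_{\dR})$ is \emph{diagonalizable} if $W_e$ is a direct sum of $G_K$-stable $B_e\otimes_{\Qp}E$-submodules of rank one.
\item[(2)] An \emph{exceptional sum} is an $E$-$B$-pair isomorphic to $W(\delta')\oplus W(\delta)$, where $\delta'/\delta=|N_{K/\Qp}|\prod_{\sigma}\sigma^{k_{\sigma}}$ with all $k_{\sigma}\in\mathbb{Z}_{\geqq1}$.
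\end{itemize}
\end{defn}

A split trianguline crystabelline $B$-pair is diagonalizable if and only if $\varphi^f$ is semisimple. The basic exceptional sum is $E(1)\oplus E$. Non-split extensions of the same two characters are not exceptional.

In \S 3 we show that $W$ has no exceptional sum as a subquotient if and only if the obstruction groups $\rH^2(G_K,\ad_{\cT}(W))$ of all its trianguline deformation functors vanish (Proposition \ref{unobs}). For every diagonalizable $W$, we then compute the quotient $t(W)/\sum_{\cT}t_{\cT}(W)$ by linear algebra (Proposition \ref{formula}).

In \S 4 we prove the main theorem.

\begin{thm}\label{main}
Let $W$ be a split trianguline $E$-$B$-pair of rank $n$, no subquotient of which is an exceptional sum. Then
$$\sum_{\cT}t_{\cT}(W)=t(W)\quad\Longleftrightarrow\quad W\text{ is diagonalizable}.$$
If $W$ is diagonalizable, the $n!$ triangulations coming from any one decomposition of $W_e$ suffice. If it is not, the sum has codimension at least $[K:\Qp]$.
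\end{thm}

For crystabelline $W$, the hypothesis holds if no ratio $\alpha_i/\alpha_j$ equals $q$. It also holds if, for a single $\sigma$, the $\sigma$-weights of the graded pieces of every triangulation are non-increasing. So Theorem \ref{main} contains the equality (\ref{star}) under (B1)--(B3), and also under (B1) alone. For crystabelline $B$-pairs we prove more.

\begin{thm}\label{crys}
Let $W$ be a split trianguline crystabelline $E$-$B$-pair of rank $n$.
\begin{itemize}
\item[(1)] If $\varphi^f$ is not semisimple, then $(\ref{star})$ fails.
\item[(2)] If $W$ is as in \S 1.1 and satisfies $(\mathrm{B2})$ and $(\mathrm{B3})$, then $(\ref{star})$ holds, whatever the $\alpha_i$ are. Moreover $\frac{n(n-1)}{2}+1$ of the $\cT_{\tau}$ suffice.
\item[(3)] Suppose that $\varphi^f$ is semisimple, and that for each $\sigma$ there are either at most two distinct $\sigma$-weights, or three with the middle one of multiplicity one. Then $(\ref{star})$ holds. This applies whenever $n\leqq3$ and $\varphi^f$ is semisimple.
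\end{itemize}
\end{thm}

Part (1) and Proposition \ref{formula} together give a necessary and sufficient condition for (\ref{star}), for every crystabelline $B$-pair, in terms of its filtered module. In \S 5 we use it to show that the hypothesis of Theorem \ref{main} cannot be removed.

\begin{thm}\label{counter}
For $E$ large enough, there are crystalline $E$-representations of $G_K$ which have regular Hodge-Tate weights, distinct Frobenius eigenvalues and a formally smooth universal deformation ring, and for which $(\ref{star})$ fails. They can be taken
\begin{itemize}
\item[(1)] absolutely irreducible of dimension $4$, for every $K\neq\Qp$,
\item[(2)] of dimension $12$, for every $K$.
\end{itemize}
\end{thm}

By Theorem \ref{crys} (3), the dimension in (1) is the smallest possible. For $K=\Qp$ the smallest dimension lies between $4$ and $12$, and we do not determine it.

Two ideas are borrowed. Measuring a deformation by an endomorphism of the Hodge filtration goes back to [BHS19], and Lemma \ref{borel} is due to [HMS22]. In the presence of eigenvalues of ratio $q$, these endomorphisms satisfy linear equations, and a decomposition given by Lemma \ref{borel} need not respect them. We correct the decomposition along pairs of adjacent triangulations (Lemmas \ref{edge} and \ref{glue}).

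\subsection*{Notation.}
We put $d:=[K:\Qp]$. The maximal unramified subfield of $K$ is $K_0$, and $q=p^f$ is the order of the residue field. The coefficient field $E$ is a finite extension of $\Qp$ containing the Galois closure of $K$, and $\cP$ is the set of embeddings $K\hookrightarrow E$. The cyclotomic character $\chi$ has Hodge-Tate weight $1$ and is identified with the character $|N_{K/\Qp}|\prod_{\sigma\in\cP}\sigma$ of $K^{\times}$. Twisting by $\chi^m$ is denoted by $(m)$. We put
$$B_{e,E}:=B_e\otimes_{\Qp}E,\qquad R^+_{\sigma}:=B^+_{\dR}\otimes_{K,\sigma}E,\qquad R_{\sigma}:=R^+_{\sigma}[1/t].$$
A subscript $\sigma$ denotes the $\sigma$-component. We abbreviate $\rH^i(G_K,-)$ to $\rH^i(-)$. For $B$-pairs, $\Hom$ is the internal Hom and $\ad(W):=\Hom(W,W)$. The standard basis of $V:=E^n$ is $e_1,\dots,e_n$, and $V_S$ is the span of the $e_i$ with $i\in S$. We write $e_{y,x}:=e_y\otimes e_x^*$ for the matrix unit sending $e_x$ to $e_y$.

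\section{$B$-pairs.}

\subsection{Cohomology and exceptional sums.}
We follow the conventions of [Na10, \S 2]. A \emph{$B_e$-representation} is a finite free $B_{e,E}$-module with a continuous semi-linear action of $G_K$. These form an abelian category, in which objects of rank one are simple with endomorphism ring $E$ ([Be08, Lemma 2.1.4], [Na09, Lemma 1.7]; see also [FF18, \S 10.1]). Saturated sub $B$-pairs of $W$ correspond bijectively to subobjects of $W_e$. By a subquotient of $W$ we mean $W''/W'$ with $W'\subseteq W''$ saturated in $W$. By the Jordan-H\"older theorem, if $W$ is split trianguline then every chain of saturated sub $B$-pairs refines to a triangulation.

The $B$-pairs of rank one are the $W(\delta)$, for continuous characters $\delta:K^{\times}\rightarrow E^{\times}$. One has $W(\prod_{\sigma}\sigma^{k_{\sigma}})=(B_{e,E},\prod_{\sigma}t^{k_{\sigma}}R^+_{\sigma})$. The objects $B_{e,E}(m)$, $m\in\mathbb{Z}$, are pairwise non-isomorphic, as their crystalline Frobenii show. The definition of the cohomology of a $B$-pair $M$ gives a long exact sequence
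\begin{equation}\label{les}
\cdots\rightarrow\rH^i(M)\rightarrow\rH^i(M_e)\oplus\rH^i(M^+_{\dR})\rightarrow\rH^i(M_{\dR})\rightarrow\rH^{i+1}(M)\rightarrow\cdots.
\end{equation}

\begin{thm}\label{coh}
Let $M$ be an $E$-$B$-pair.
\begin{itemize}
\item[(1)] The spaces $\rH^i(M)$ are finite dimensional and vanish for $i>2$, and $\dim\rH^1(M)=d\cdot\mathrm{rank}(M)+\dim\rH^0(M)+\dim\rH^2(M)$.
\item[(2)] $\rH^2(M)$ is dual to $\rH^0(M^{\vee}(1))$.
\item[(3)] $\rH^0(W(\delta))$ is a line if $\delta=\prod_{\sigma}\sigma^{-k_{\sigma}}$ with all $k_{\sigma}\in\mathbb{Z}_{\geqq0}$, and is zero otherwise. $\rH^2(W(\delta))$ is a line if $\delta=\chi\prod_{\sigma}\sigma^{k_{\sigma}}$ with all $k_{\sigma}\in\mathbb{Z}_{\geqq0}$, and is zero otherwise.
\end{itemize}
\end{thm}
\begin{proof}
These results are due to Liu [Liu08] and Nakamura [Na09]; see [Na10, Theorem 2.8, Proposition 2.9].
\end{proof}

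In particular, a split trianguline $M$ has $\rH^2(M)=0$ unless $B_{e,E}(1)$ is a constituent of $M_e$.

\begin{lemma}\label{exc}
Let $A$ be an $E$-$B$-pair.
\begin{itemize}
\item[(1)] Let $g:A\rightarrow W(\delta)$ be a rank one quotient and let $h:A\rightarrow W(\delta)(1)$ be a non-zero morphism. Then $A/(\Ker\,g\cap\Ker\,h)$ is an exceptional sum.
\item[(2)] Suppose that no subquotient of $A$ is an exceptional sum. Then we have $\rH^2(\Hom(C,A))=0$ for each rank one quotient $C$ of $A$, and $\rH^2(\Hom(A,C))=0$ for each saturated $C\subseteq A$ of rank one.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Write $A/\Ker\,h=W(\delta')$. It has a non-zero morphism to $W(\delta\chi)$, so $\delta'/\delta=\chi\prod_{\sigma}\sigma^{k_{\sigma}}$ with all $k_{\sigma}\geqq0$. In particular $W(\delta')_e\not\cong W(\delta)_e$. Hence the natural map
$$A':=A/(\Ker\,g\cap\Ker\,h)\rightarrow W(\delta')\oplus W(\delta)$$
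is an isomorphism on $B_e$-parts. Let $Y'$ and $Y$ be the $\sigma$-components of the lattices of $W(\delta')$ and $W(\delta)$. The $\sigma$-component of the lattice of $A'$ is a submodule of $Y'\oplus Y$ which projects onto both factors. If it were a proper submodule, then by Goursat's lemma $Y'$ and $Y$ would have a common non-zero $G_K$-equivariant quotient, and so would $Y'/tY'$ and $Y/tY$. This is impossible, because the Sen operator acts on these by scalars which differ by $k_{\sigma}+1$. So $A'\isom W(\delta')\oplus W(\delta)$.

(2) The group $\rH^2(\Hom(C,A))$ is dual to the space of morphisms $A\rightarrow C(1)$, which is zero by (1). The dual of an exceptional sum is an exceptional sum, so the second assertion follows by applying the first to $A^{\vee}$.
\end{proof}

\subsection{Diagonalizable $B$-pairs.}
A $B$-pair $M$ is diagonalizable if and only if it is split trianguline and $M_e$ is semisimple. This property passes to subquotients, duals and tensor products.

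\begin{lemma}\label{lattice}
Let $M$ be diagonalizable. Then each $M^+_{\dR,\sigma}$ is a direct sum of $G_K$-stable $R^+_{\sigma}$-submodules of rank one. The cup product with $\log\chi$ gives isomorphisms $\rH^0(M^+_{\dR})\isom\rH^1(M^+_{\dR})$ and $\rH^0(M_{\dR})\isom\rH^1(M_{\dR})$, and $\rH^2(M^+_{\dR})=0$.
\end{lemma}
\begin{proof}
Let $Y$ be a rank one $R^+_{\sigma}$-representation, with Sen weight $k\in E$. By the theorems of Tate and Sen ([Ta67], [Se80]), $Y/tY$ has no cohomology if $k\neq0$. If $k=0$, then its $\rH^0$ is a line, its $\rH^1$ is $\rH^0\cup\log\chi$, and its $\rH^2$ is zero. We apply this to all $t^mY$. If $k\notin\mathbb{Z}$, then $Y$ and $Y[1/t]$ have no cohomology. If $k\in\mathbb{Z}$, then $Y\cong t^kR^+_{\sigma}$. In this case the groups $\rH^0$ and $\rH^1=\rH^0\cup\log\chi$ of $Y$ are those of $R_{\sigma}$ when $k\leqq0$, and are zero when $k>0$. Thus the cohomological assertions hold in rank one, and $\rH^1(Y)\rightarrow\rH^1(Y[1/t])$ is always injective.

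It remains to prove the first assertion, which we do by induction on the rank. Write $M$ as an extension of a rank one $C$ by $M'$. The class of $M^+_{\dR,\sigma}$ lies in $\rH^1(\Hom(C,M')^+_{\dR,\sigma})$, and the coefficient module is a direct sum of rank one representations by induction. The class vanishes after inverting $t$, since $M_e$ is semisimple. By the injectivity above, it is zero.
\end{proof}

For diagonalizable $M$ we put
$$\fp(M):=\rH^0(M^+_{\dR})\cong\rH^1(M^+_{\dR}),\qquad \fr(M):=\mathrm{Coker}\big(\rH^1(M_e)\rightarrow\rH^1(M_{\dR})\big).$$
The space $\fr(M)$ is an additive functor of $M_e$. From (\ref{les}) we get two functorial exact sequences
\begin{gather}
\rH^1(M)\xrightarrow{\ \nu\ }\fp(M)\xrightarrow{\ \pi\ }\fr(M)\rightarrow\rH^2(M),\label{seq1}\\
\rH^0(M_{\dR})\rightarrow\Ker\,\nu\rightarrow\Ker\big(\rH^1(M_e)\rightarrow\rH^1(M_{\dR})\big)\rightarrow0.\label{seq2}
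\end{gather}

\begin{lemma}\label{rankone}
We have $\fr(W(\delta))=0$ unless $W(\delta)_e\cong B_{e,E}(1)$. The space $\fr(W(\chi))$ is a line, and each of the $d$ lines $\rH^1(R_{\sigma}(1))$ maps onto it.
\end{lemma}
\begin{proof}
Multiplying $\delta$ by $\prod_{\sigma}\sigma^k$ with $k$ large does not change $\fr(W(\delta))$, and it makes $\fp(W(\delta))$ zero. Then $\fr(W(\delta))$ embeds in $\rH^2(W(\delta))$ by (\ref{seq1}), which proves the first assertion.

We have $\fp(W(\chi))=0$, so $\fr(W(\chi))$ embeds in the line $\rH^2(W(\chi))$. The map $\rH^2(W(\chi))\rightarrow\rH^2(B_{e,E}(1))$ factors through $\rH^2(W(\chi\sigma^{-1}))=0$, and $\rH^2$ of the lattice is zero. By (\ref{les}), the embedding is therefore bijective. Finally $\fp(W(\chi\sigma^{-1}))=\rH^1(R_{\sigma}(1))$, and this surjects onto $\fr(W(\chi\sigma^{-1}))=\fr(W(\chi))$ by (\ref{seq1}).
\end{proof}

\section{First order deformations of trianguline $B$-pairs.}

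Let $W$ be split trianguline of rank $n$. For a triangulation $\cT:0=W_0\subset\cdots\subset W_n=W$, we put $\gr_l:=W_l/W_{l-1}$, and we let $\ad_{\cT}(W)\subseteq\ad(W)$ be the saturated sub $B$-pair of endomorphisms preserving $\cT$. By [Na10, Lemmas 3.5 and 3.16],
$$t(W)=\rH^1(\ad(W)),\qquad t_{\cT}(W)=\mathrm{Im}\big(\rH^1(\ad_{\cT}(W))\rightarrow\rH^1(\ad(W))\big).$$
For twisted benign $W$, these are the tangent spaces of the rings $R_W$ and $R_{W,\cT}$ of [Na10]. We do not need any representability.

\subsection{Obstructions.}

\begin{prop}\label{unobs}
No subquotient of $W$ is an exceptional sum if and only if $\rH^2(\ad_{\cT}(W))=0$ for every triangulation $\cT$.
\end{prop}
\begin{proof}
Filter $\ad_{\cT}(W)$ by the conditions of vanishing on the $W_l$. The graded pieces are the $\Hom(\gr_l,W_l)$, so Lemma \ref{exc} (2) gives one implication. Conversely, suppose that $W(\delta')\oplus W(\delta)$ is an exceptional subquotient. Choose a triangulation $\cT$ which passes through it, with $W(\delta')$ just before $W(\delta)$. Then $W(\delta'/\delta)$ is a quotient of $\ad_{\cT}(W)$. As $\rH^2$ is right exact, $\rH^2(\ad_{\cT}(W))\neq0$.
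\end{proof}

We call two triangulations \emph{adjacent at $k$} if they differ in the $k$-th step and in no other.

\begin{lemma}\label{edge}
Let $\cT$ and $\cT'$ be adjacent at $k$, and put $M:=\ad_{\cT}(W)\cap\ad_{\cT'}(W)$. Then $\rH^2(M)=0$ provided that $\rH^2$ vanishes for each of
\begin{equation}\label{pieces}
\Hom(W/W_{l-1},\gr_l)\quad(l<k),\qquad\Hom(\gr_l,W_l/W_{k-1})\quad(l>k+1).
\end{equation}
In particular, $\rH^2(M)=0$ if no subquotient of $W$ is an exceptional sum.
\end{lemma}
\begin{proof}
First filter $M$ by the conditions that the image lies in $W_l$, for $l<k$. The graded pieces form the first family in (\ref{pieces}). The quotient consists of the endomorphisms of $W/W_{k-1}$ which preserve both induced flags. Filter it by the conditions of vanishing on $W_l/W_{k-1}$, for $l\geqq k+1$. The graded pieces form the second family in (\ref{pieces}). The last quotient $P$ consists of the endomorphisms of $W_{k+1}/W_{k-1}$ which preserve two distinct lines. In each case the required surjectivity, on $B_e$-parts and on lattices, follows by splitting $\cT$ as a flag of modules.

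We have $P_e\cong B_{e,E}^{\oplus2}$, so $\rH^2(P)=0$. This proves the first assertion, and the second follows from Lemma \ref{exc} (2).
\end{proof}

\subsection{Reduction to linear algebra.}\label{coord}
In this subsection $W$ is diagonalizable, and we fix a decomposition $W_e=L_1\oplus\cdots\oplus L_n$. We call an ordered pair $(x,y)$ \emph{resonant} if $L_y\cong L_x(1)$.

We introduce coordinates. In each class of the $L_i$ up to Tate twist, choose a representative $L$ and isomorphisms $L_i\cong L(m_i)$. The element $t$ trivializes $B_{\dR}(1)$, so this identifies the $B_{\dR}$-realizations of all the $L_i$ in one class. For each $\sigma$, we further identify the $\sigma$-components of these realizations with one fixed model for each isomorphism class. We obtain
$$W_{\dR,\sigma}=\bigoplus_IY_I\otimes_EV_I,$$
where $I$ runs over a partition of $\{1,\dots,n\}$ depending on $\sigma$, and the $Y_I$ are pairwise non-isomorphic $R_{\sigma}$-representations of rank one. Hence $\rH^0(\ad(W)_{\dR,\sigma})=\prod_I\End(V_I)\subseteq\End(V)$.

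By Lemma \ref{lattice}, the lattice $W^+_{\dR,\sigma}$ is a direct sum of modules $t^{a}Y_I^+\otimes v$. Here $Y_I^+$ is a fixed lattice of $Y_I$, the vector $v$ runs over a basis of $V_I$, and $a\in\mathbb{Z}$ depends on $v$. Therefore
$$\fp:=\fp(\ad(W))=\bigoplus_{\sigma\in\cP}\fp_{\sigma},$$
where $\fp_{\sigma}$ is a product over $I$ of parabolic subalgebras of $\End(V_I)$. If $W$ is de Rham, there is only one $I$. Then $V=D_{\dR}(W)_{\sigma}$, and $\fp_{\sigma}$ is the stabilizer of the Hodge filtration.

By Lemma \ref{rankone}, we may identify $\fr:=\fr(\ad(W))$ with the span of the $e_{y,x}$ for resonant $(x,y)$. The $(y,x)$-entry of $\pi((X_{\sigma})_{\sigma})$ is then $\sum_{\sigma}c_{\sigma}(X_{\sigma})_{y,x}$, with non-zero constants $c_{\sigma}$ independent of $(x,y)$. Rescaling the summands $\fp_{\sigma}$ preserves $\fp(M)$ for every saturated $M\subseteq\ad(W)$, so we may assume that all $c_{\sigma}=1$. Thus
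\begin{equation}\label{pzero}
\fp^0:=\Ker\,\pi=\Big\{(X_{\sigma})_{\sigma}\in\fp\ \Big|\ \sum_{\sigma}(X_{\sigma})_{y,x}=0\text{ for all resonant }(x,y)\Big\}.
\end{equation}
For saturated $M\subseteq\ad(W)$, the object $M_e$ is a direct summand of $\ad(W)_e$. So $\fr(M)\subseteq\fr$, and the map $\pi$ for $M$ is the restriction of the map $\pi$ for $\ad(W)$.

The space $V$ is graded by the isomorphism classes of the $L_i$. Triangulations of $W$ correspond to full flags of graded subspaces of $V$, and $\fp_{\cT}:=\fp(\ad_{\cT}(W))$ consists of the $X\in\fp$ all of whose components preserve the flag. For $\tau\in\fS_n$, let $\cT_{\tau}$ correspond to the flag given by the ordered basis $e_{\tau(1)},\dots,e_{\tau(n)}$, and let $\fb_{\tau}\subseteq\End(V)$ be the stabilizer of this flag. We put $\fp_{\tau}:=\fp_{\cT_{\tau}}$ and $\fr_{\tau}:=\fr(\ad_{\cT_{\tau}}(W))=\fr\cap\fb_{\tau}$. For $x\neq y$, we have $e_{y,x}\in\fb_{\tau}$ if and only if $y$ precedes $x$ in the list $\tau(1),\dots,\tau(n)$.

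\begin{prop}\label{formula}
Let $W$ be diagonalizable, and let $\cS$ be a set of triangulations with $\sum_{\cT\in\cS}\ad_{\cT}(W)_e=\ad(W)_e$, for example the set of all triangulations. Then $\nu$ induces an isomorphism
$$t(W)\Big/\sum_{\cT\in\cS}t_{\cT}(W)\ \isom\ \fp^0\Big/\sum_{\cT\in\cS}(\fp^0\cap\fp_{\cT}).$$
\end{prop}
\begin{proof}
By (\ref{seq1}), we have $\nu(t(W))=\fp^0$ and $\nu(t_{\cT}(W))=\fp^0\cap\fp_{\cT}$. It remains to show that $\Ker\,\nu\subseteq\sum_{\cT\in\cS}t_{\cT}(W)$. Choose finitely many $\cT\in\cS$ such that $M:=\bigoplus\ad_{\cT}(W)\rightarrow\ad(W)$ is surjective on $B_e$-parts. This surjection splits, because $M_e$ is semisimple. The two outer terms of (\ref{seq2}) are additive functors of the $B_e$-part, so $M\rightarrow\ad(W)$ is surjective on both of them. Hence it is surjective on $\Ker\,\nu$.
\end{proof}

\section{Sums of trianguline tangent spaces.}

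\subsection{Two lemmas.}
For $1\leqq i\leqq j\leqq n$, let $\tau_{i,j}\in\fS_n$ be the list
$$1,\dots,i-1,\ j,\ i,\dots,j-1,\ j+1,\dots,n.$$
Note that $\tau_{j,j}=\mathrm{id}$. The next lemma is [HMS22, Theorem 2.3]; the permutations $\tau_{i,j}$ appear in [HS22, Lemma 2.1]. We include the short proof.

\begin{lemma}\label{borel}
If $\fb\subseteq\End(V)$ is the stabilizer of a full flag opposite to the standard flag, then $\fb=\sum_{i\leqq j}\fb\cap\fb_{\tau_{i,j}}$. Every parabolic subalgebra $\mathfrak{q}\subseteq\End(V)$ satisfies $\mathfrak{q}=\sum_{\tau\in\fS_n}\mathfrak{q}\cap\fb_{\tau}$.
\end{lemma}
\begin{proof}
Put $V_{<i}:=\langle e_1,\dots,e_{i-1}\rangle$. There is a basis $v_i\in e_i+V_{<i}$ such that the given flag consists of the spaces $F^i:=\langle v_i,\dots,v_n\rangle$. Let $(\lambda_i)$ be the dual basis. Then $\lambda_i$ kills $V_{<i}$, and $\fb=\bigoplus_iF^i\otimes\lambda_i$. Since $F^i$ is a complement of $V_{<i}$, it has a basis $v_{i,j}\in e_j+V_{<i}$, $j\geqq i$. The operator $v_{i,j}\otimes\lambda_i$ kills the $(i-1)$-st step of the flag of $\tau_{i,j}$ and has image in its $i$-th step, so it lies in $\fb_{\tau_{i,j}}$. This proves the first assertion. The second follows, because every full flag is opposite to some coordinate flag and $\mathfrak{q}$ is a sum of Borel subalgebras.
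\end{proof}

\begin{lemma}\label{glue}
Let $W$ be diagonalizable, with the notation of \S\ref{coord}. Consider a graph with vertex set $\cS\subseteq\fS_n$, and assume the following.
\begin{itemize}
\item[(a)] $\sum_{\tau\in\cS}\fb_{\tau}=\End(V)$ and $\sum_{\tau\in\cS}\fp_{\tau}=\fp$.
\item[(b)] For each resonant $(x,y)$, the vertices in which $y$ precedes $x$ span a connected subgraph.
\item[(c)] $\rH^2(\ad_{\cT_{\tau}}(W)\cap\ad_{\cT_{\tau'}}(W))=0$ for each edge $\{\tau,\tau'\}$.
\end{itemize}
Then $\sum_{\tau\in\cS}t_{\cT_{\tau}}(W)=t(W)$.
\end{lemma}
\begin{proof}
By the first half of (a), Proposition \ref{formula} applies. Let $X\in\fp^0$, and write $X=\sum_{\tau\in\cS}X_{\tau}$ with $X_{\tau}\in\fp_{\tau}$. The elements $r_{\tau}:=\pi(X_{\tau})\in\fr_{\tau}$ have sum zero. For a resonant $(x,y)$, their $(y,x)$-entries form a function of sum zero, supported on the connected subgraph in (b). Such a function is the boundary of a $1$-chain on that subgraph. Doing this for every $(x,y)$, we find elements $r_{\tau,\tau'}=-r_{\tau',\tau}\in\fr_{\tau}\cap\fr_{\tau'}$, indexed by the oriented edges, such that $r_{\tau}=\sum_{\tau'}r_{\tau,\tau'}$.

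By (c) and (\ref{seq1}), the map $\pi:\fp_{\tau}\cap\fp_{\tau'}\rightarrow\fr_{\tau}\cap\fr_{\tau'}$ is surjective for each edge. So we can lift the $r_{\tau,\tau'}$ to elements $X_{\tau,\tau'}=-X_{\tau',\tau}\in\fp_{\tau}\cap\fp_{\tau'}$. Then $X_{\tau}-\sum_{\tau'}X_{\tau,\tau'}$ lies in $\fp^0\cap\fp_{\tau}$, and the sum of these elements over $\tau$ is $X$.
\end{proof}

\subsection{The main theorem.}

\begin{lemma}\label{tannaka}
Let $W$ be split trianguline. If $\sum_{\cT}\ad_{\cT}(W)_e=\ad(W)_e$, then $W$ is diagonalizable.
\end{lemma}
\begin{proof}
The $B_e$-representations form a Tannakian category over $E$; base change along a homomorphism $B_{e,E}\rightarrow B_{\dR}$ is a fibre functor. The subcategory generated by $W_e$ has a fibre functor over a finite extension $E'$ of $E$ ([De90, 6.20]). Replacing $E$ by $E'$ preserves the hypothesis. It is also harmless for the conclusion, since $W_e$ is a subobject of $W_e\otimes_EE'$ viewed over $E$. So we may assume that this subcategory is the category of representations of an algebraic group $H$ over $E$, in which $W_e$ is a faithful representation ([DM82, Theorem 2.11, Proposition 3.11]).

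Triangulations correspond to $H$-stable full flags. Let $U$ be the kernel of the action of $H$ on the graded pieces of one of them. Since $U$ is unipotent, it acts trivially on the graded pieces of every $H$-stable full flag. Thus $\mathrm{Lie}(U)$ is orthogonal, for the trace form, to the stabilizer of every such flag. These stabilizers span all endomorphisms by hypothesis, so $\mathrm{Lie}(U)=0$ and $U$ is trivial. Hence $H$ embeds in a split torus, and $W_e$ is a direct sum of objects of rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $W$ is diagonalizable. We apply Lemma \ref{glue} with $\cS=\fS_n$, joining $\tau$ and $\tau'$ when the two lists differ by the exchange of two consecutive entries. For (a), apply Lemma \ref{borel} to each factor of each $\fp_{\sigma}$. An endomorphism of $V_I$ which is triangular for an ordering of $I$ lies in $\fb_{\tau}$ for every $\tau$ extending that ordering, so $\fp=\sum_{\tau}\fp_{\tau}$. For (b), two lists in which $y$ precedes $x$ are joined by a sequence of exchanges of consecutive entries, each of which exchanges a pair on whose order the two lists disagree; so $x$ and $y$ are never exchanged. Condition (c) is Lemma \ref{edge}. Hence $\sum_{\tau}t_{\cT_{\tau}}(W)=t(W)$.

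Suppose now that $W$ is not diagonalizable. Let $M\subseteq\ad(W)$ be the saturated sub $B$-pair with $M_e=\sum_{\cT}\ad_{\cT}(W)_e$. By Lemma \ref{tannaka}, $Q:=\ad(W)/M$ is non-zero. For a suitable finite set of $\cT$, the map $M^{\vee}(1)\rightarrow\bigoplus_{\cT}\ad_{\cT}(W)^{\vee}(1)$ is injective. So Proposition \ref{unobs} and duality give $\rH^2(M)=0$. Therefore $t(W)\rightarrow\rH^1(Q)$ is surjective. This map kills every $t_{\cT}(W)$, and $\dim\rH^1(Q)\geqq d\cdot\mathrm{rank}(Q)\geqq d$ by Theorem \ref{coh} (1).
\end{proof}

\subsection{Crystabelline $B$-pairs.}
We use the equivalence between potentially crystalline $B$-pairs and filtered $(\varphi,\mathrm{Gal}(K'/K))$-modules ([Be08]; see [Na10, Theorem 2.5]). Under it, $W_e$ depends only on the module without its filtration, and conversely $W_e$ determines that module. We take $K'/K$ abelian and totally ramified, and we put $D:=D^{K'}_{\cris}(W)$.

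\begin{proof}[Proof of Theorem \ref{crys} $(1)$]
Let $N\neq0$ be the nilpotent part of $\varphi^f$ on $D$. It is a polynomial in $\varphi^f$ with coefficients in $E$. So it defines an endomorphism of $W_e$ which preserves every triangulation and is zero on its graded pieces. The morphism
$$\theta:\ad(W)_e\rightarrow B_{e,E},\qquad u\mapsto\tr(Nu),$$
therefore kills every $\ad_{\cT}(W)_e$. The induced map $t(W)\rightarrow\rH^1(B_{e,E})$ kills every $t_{\cT}(W)$, and it suffices to show that this map is not zero.

As $\varphi$ permutes the components of $D$ over $K_0\otimes_{\Qp}E$ transitively, $N$ is non-zero on each of them. So there is $u\in\End_{K_0\otimes E}(D)$ with $\tr(Nu)=1$. By averaging, we may take $u$ Galois invariant. Consider the module $\End_{K_0\otimes E}(D)\oplus(K_0\otimes_{\Qp}E)\epsilon$ with the direct sum filtration, where $\epsilon$ is Galois invariant of filtration degree $0$ and $\varphi(\epsilon)=\epsilon+u$. It defines an extension of the trivial $B$-pair by $\ad(W)$, hence a class in $t(W)$. The push-out of its $B_e$-part along $\theta$ has a $\varphi$-module with $\varphi(\epsilon)=\epsilon+1$. This does not split, because $\varphi^f$ is not semisimple on it.
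\end{proof}

\begin{proof}[Proof of Theorem \ref{crys} $(2)$]
The given basis of $D$ yields a decomposition $W_e=\bigoplus L_i$. Renumber it so that $x<y$ for every resonant $(x,y)$; for instance, order the indices by increasing $m_i$. We apply Lemma \ref{glue} to $\cS:=\{\tau_{i,j}\}$, which has $\frac{n(n-1)}{2}+1$ elements, with the edges $\{\tau_{i,j},\tau_{i+1,j}\}$ for $i<j$.

By (B2) and (B3), each Hodge filtration is a full flag opposite to the standard one. So Lemma \ref{borel} gives $\fp=\sum_{\tau\in\cS}\fp_{\tau}$. For $x<y$, the vertices in which $y$ precedes $x$ are $\tau_{1,y},\dots,\tau_{x,y}$, and they form a path. This proves (a) and (b).

For (c) we use Lemma \ref{edge} with $\cT=\cT_{\tau_{i,j}}$ and $k=i$. For $l<i$, the constituents of $\Hom(W/W_{l-1},\gr_l)_e$ are the $\Hom(L_x,L_l)$ with $x\geqq l$. None of them is $B_{e,E}(1)$, so $\rH^2$ vanishes. Let $l>i+1$, put $A:=W_l/W_{i-1}$, and let $g:A\rightarrow\gr_l$ be the projection, with $(\gr_l)_e=L_z$. If $\rH^2(\Hom(\gr_l,A))\neq0$, there is a non-zero morphism $h:A\rightarrow\gr_l(1)$. It can be non-zero on $L_y$ only if $(z,y)$ is resonant, which forces $y>z$. The only index greater than $z$ which can occur in $A$ is $j$. Hence $\Ker\,g\cap\Ker\,h$ corresponds to the sum of the summands of $A_e$ other than $L_z$ and $L_j$.

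By Lemma \ref{exc} (1), the quotient of $A$ by this intersection is an exceptional sum $W(\delta')\oplus W(\delta)$, with $W(\delta)_e=L_z$ and $W(\delta')_e=L_j$. For a list $\tau$ beginning with $1,\dots,z,j$, two consecutive graded pieces of $\cT_{\tau}$ are then $W(\delta)$ and $W(\delta')$, in this order. Their weights increase strictly, which contradicts (B2) and (B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crys} $(3)$]
We may assume $n\geqq2$. Write $V=\bigoplus_aV_a$, where $a$ runs over the isomorphism classes of rank one $B_e$-representations, and let $a^+$ be the twist of $a$ by $\chi$. Then $\fr=\bigoplus_aV_{a^+}\otimes V_a^*$. Let $A_{\sigma}\subseteq V$ be the smallest non-zero step of the Hodge filtration at $\sigma$, and let $C_{\sigma}\subseteq V^*$ be the annihilator of the largest proper step. The assumption on the weights gives
$$\fp_{\sigma}=E\cdot\mathrm{id}+A_{\sigma}\otimes V^*+V\otimes C_{\sigma}.$$
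Tuples of scalars lie in every $\fp^0\cap\fp_{\cT}$. Put $A:=\bigoplus_{\sigma}A_{\sigma}$ and $C:=\bigoplus_{\sigma}C_{\sigma}$. Modulo scalars, $\fp$ is the image of $\bigoplus_a(A\otimes V_a^*\oplus V_{a^+}\otimes C)$. On the summand of index $a$, the map $\pi$ is
$$g\otimes1+1\otimes h:\ A\otimes V_a^*\oplus V_{a^+}\otimes C\rightarrow V_{a^+}\otimes V_a^*,$$
where $g:A\rightarrow V_{a^+}$ and $h:C\rightarrow V_a^*$ are the sums of the projections. Since $(g(A)\otimes V_a^*)\cap(V_{a^+}\otimes h(C))=g(A)\otimes h(C)$, its kernel is spanned by $\Ker\,g\otimes V_a^*$, by $V_{a^+}\otimes\Ker\,h$, and by the elements $\alpha\otimes h(\gamma)-g(\alpha)\otimes\gamma$ with $\alpha\in A$, $\gamma\in C$.

So, modulo scalars, $\fp^0$ is spanned by elements of $\fp^0$ of the form $\alpha\otimes\mu+v\otimes\gamma$, with $\mu\in V_a^*$ and $v\in V_{a^+}$. As $a\neq a^+$, we have $\mu(v)=0$. Hence there is a graded full flag whose line contains $v$ and whose hyperplane is killed by $\mu$. Every component of $\alpha\otimes\mu+v\otimes\gamma$ preserves this flag. We conclude by Proposition \ref{formula}.
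\end{proof}

\section{Counterexamples.}

\subsection{Set-up.}
We define crystalline $B$-pairs by filtered $\varphi$-modules $D=\bigoplus_{i=1}^n(K_0\otimes_{\Qp}E)e_i$, with $\varphi(e_i)=\beta_ie_i$ and $\beta_i\in E^{\times}$. A pair $(x,y)$ is resonant if and only if $\beta_x^f=q\beta_y^f$. In each example we prescribe the valuations $s_i:=v_p(\beta_i)$ and a list of pairs $(x,y)$ with $s_x=s_y+1$. We take $\beta_x=p\beta_y$ for the listed pairs. Subject to this, we choose the $\beta_i$ so that the $\beta_i^f$ are distinct and no other pair is resonant, enlarging $E$ if necessary. The basis $(e_i)$ then gives coordinates as in \S\ref{coord}, and the only triangulations are the $\cT_{\tau}$.

The filtration at $\sigma$ is given by a full flag $F_{1,\sigma}\subset\cdots\subset F_{n,\sigma}=V$ and by jumps $h_1>\cdots>h_n=0$, with $\mathrm{Fil}^{h_a}=F_{a,\sigma}$. Weak admissibility can be tested on $E$-stable submodules ([BM02, Proposition 3.1.1.5]). So $D$ comes from a crystalline representation if
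\begin{equation}\label{wa}
\frac1d\sum_{\sigma\in\cP}\sum_{a=1}^{n-1}(h_a-h_{a+1})\dim(F_{a,\sigma}\cap V_S)\ \leqq\ \sum_{i\in S}s_i
\end{equation}
for all $S\subseteq\{1,\dots,n\}$, with equality for the whole set. The universal deformation ring exists and is formally smooth when $\End_{G_K}(W)=E$ and $\rH^2(\ad(W))=0$ ([Na10, Corollary 3.8]). By Proposition \ref{formula}, to disprove (\ref{star}) it suffices to find a non-zero linear form on $\fp^0$ which kills every $\fp^0\cap\fp_{\tau}$.

\subsection{Dimension four.}

\begin{proof}[Proof of Theorem \ref{counter} $(1)$]
Let $d\geqq2$ and fix $\sigma_0\in\cP$. Take $(h_a)=(3,2,1,0)$ and $(s_i)=(2,1,2-\frac1d,1+\frac1d)$, with the single resonant pair $(1,2)$. The flags are given by the ordered bases
\begin{align*}
&e_1+e_3,\ e_2+e_4,\ e_1,\ e_2\qquad\text{for }\sigma\neq\sigma_0,\\
&e_1+e_4,\ e_2+e_3,\ e_1,\ e_2\qquad\text{for }\sigma=\sigma_0.
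\end{align*}
For $\sigma\neq\sigma_0$, we have
$$\sum_{a=1}^3\dim(F_{a,\sigma}\cap V_S)\leqq2\,|S\cap\{1,3\}|+|S\cap\{2,4\}|,$$
with equality only when $S$ is a union of the blocks $\{1,3\}$ and $\{2,4\}$. The same holds at $\sigma_0$ with $3$ and $4$ exchanged. Averaging gives (\ref{wa}), with strict inequality for every proper non-empty $S$. So $D$ comes from an absolutely irreducible representation. It is not isomorphic to its twist by $\chi$, so $\rH^2(\ad(W))=0$.

For $\sigma\neq\sigma_0$, the operator $e_{1,2}+e_{3,4}$ maps each step of the flag into the preceding one. It is therefore orthogonal to $\fp_{\sigma}$ for the trace form. The same holds for $e_{1,2}+e_{4,3}$ at $\sigma_0$. Thus every $X\in\fp^0$ satisfies
$$(X_{\sigma})_{2,1}=-(X_{\sigma})_{4,3}\ \ (\sigma\neq\sigma_0),\qquad(X_{\sigma_0})_{2,1}=-(X_{\sigma_0})_{3,4},\qquad\sum_{\sigma}(X_{\sigma})_{2,1}=0.$$
Let $X\in\fp^0\cap\fp_{\tau}$. If $4$ precedes $3$ in $\tau$, the second relation gives $(X_{\sigma_0})_{2,1}=0$. If $3$ precedes $4$, the first and third relations give the same conclusion. On the other hand, choose $\sigma_1\neq\sigma_0$ and put
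$$X_{\sigma_0}:=(e_2+e_3)\otimes(e_1^*-e_4^*),\qquad X_{\sigma_1}:=-(e_2+e_4)\otimes(e_1^*-e_3^*),$$
with all other components zero. This element lies in $\fp^0$ and has $(X_{\sigma_0})_{2,1}=1$.
\end{proof}

\subsection{Dimension twelve.}
The previous example plays two embeddings against each other. With a single flag, we instead force three matrix entries which form a cycle to be equal.

\begin{proof}[Proof of Theorem \ref{counter} $(2)$]
The resonant pairs are
$$(2,4),\quad(4,1),\quad(5,7),\quad(6,8),\quad(9,11),\quad(10,12),$$
and the valuations are $(s_1,\dots,s_{12})=(7,9,6,8,11,5,10,4,7,5,6,4)$. At every $\sigma$ we use the flag $F_a:=\langle v_1,\dots,v_a\rangle$ and the jumps $h_a$ of the following table. The other columns are used below.
$$
\begin{array}{c|l|c|c|c|c|l}
a&v_a&h_a&Z_1v_a&Z_2v_a&Z_3v_a&J_a\\ \hline
1&e_3-e_4+e_5+e_6&14&0&0&0&\{4\}\\
2&e_1+e_7+e_8&13&v_1&0&0&\{3,7\}\\
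3&e_3-e_4&11&0&0&0&\{3,5,7\}\\
4&e_1+e_9+e_{10}&10&v_3&0&0&\{3,5,7,10\}\\
5&e_2+e_{11}+e_{12}&9&0&v_4&0&\{2,3,5,7,9\}\\
6&e_1&7&v_3&0&0&\{1,2,4,5,7,9\}\\
7&e_5-e_2&6&0&-v_6&0&J_6\cup\{11\}\\
8&e_9-e_2&5&0&-v_6&0&J_7\cup\{6\}\\
9&e_3+e_7+e_{11}&4&v_7+v_{10}&v_8+v_{10}&v_{10}&\text{all but }3,7,9\\
10&e_2&2&0&v_6&0&\text{all but }3,7\\
11&e_7&1&v_7+v_{10}&0&0&\text{all but }3\\
12&e_{11}&0&0&v_8+v_{10}&0&
\end{array}
$$
One checks that the projection $F_a\rightarrow V_{J_a}$ is bijective for each $a\leqq11$. Hence $\dim(F_a\cap V_S)\leqq|J_a\cap S|$, with equality for the whole set. One also checks that $s_i$ is the sum of the $h_a-h_{a+1}$ over those $a$ with $i\in J_a$. This gives (\ref{wa}), so $D$ comes from a crystalline representation.

Let $\fb$ be the stabilizer of the flag, and let $\fu$ be its nilpotent radical, which is its orthogonal for the trace form. Let $\fn$ be the span of the $e_{x,y}$ for resonant $(x,y)$. By (\ref{pzero}), the map $(X_{\sigma})\mapsto\sum_{\sigma}X_{\sigma}$ sends $\fp^0$ onto $\fb\cap\fn^{\perp}$, and it sends $\fp_{\tau}$ into $\fb_{\tau}$. So it suffices to find a non-zero linear form on $\fb\cap\fn^{\perp}$ which kills every $\fb\cap\fn^{\perp}\cap\fb_{\tau}$. Put
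\begin{align*}
Z_1&:=e_{3,1}-e_{4,1}+e_{5,7}+e_{6,8},\\
Z_2&:=e_{1,2}+e_{9,11}+e_{10,12},\\
Z_3&:=e_{2,3}+e_{2,4}.
\end{align*}
Their values on the $v_a$ are listed in the table. It shows that $Z_iv_a\in F_{a-1}$ for $a\neq9$, and that $Z_iv_9\in v_{10}+F_8$. So the three $Z_i$ are congruent modulo $\fu$ and do not lie in $\fu$. Modulo $\fn$, they are congruent to $e_{3,1}$, $e_{1,2}$ and $e_{2,3}$ respectively. Therefore every $X\in\fb\cap\fn^{\perp}$ satisfies
$$\tr(Z_1X)=X_{1,3}=X_{2,1}=X_{3,2}.$$
If $X\in\fb_{\tau}$ and this number is non-zero, then in $\tau$ the index $1$ precedes $3$, $3$ precedes $2$, and $2$ precedes $1$. This is absurd, so $\tr(Z_1\,\cdot\,)$ kills every $\fb\cap\fn^{\perp}\cap\fb_{\tau}$.

It remains to see that this form is non-zero on $\fb\cap\fn^{\perp}$, that is, that $Z_1\notin\fu+\fn$. We claim that an element
$$N=c_4e_{2,4}+c_1e_{4,1}+c_7e_{5,7}+c_8e_{6,8}+c_{11}e_{9,11}+c_{12}e_{10,12}\in\fn$$
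with $Nv_a\in F_{a-1}$ for $a=1,2,5$ is zero. Indeed, $Nv_1=-c_4e_2$ must vanish, so $c_4=0$. Next, $Nv_2=c_1e_4+c_7e_5+c_8e_6$ lies in $F_1$ and has no $e_3$-coordinate, so it is zero. Finally $Nv_5=c_{11}e_9+c_{12}e_{10}$ lies in $F_4$ and has no $e_7$- or $e_1$-coordinate, so it is zero. This proves the claim. If $Z_1+N\in\fu$ with $N\in\fn$, the claim gives $N=0$, which contradicts $Z_1\notin\fu$. So (\ref{star}) fails.

The claim also gives $\fu\cap\fn=0$. A morphism $W\rightarrow W(1)$ is given at each $\sigma$ by an element of $\fu\cap\fn$, so $\rH^2(\ad(W))=0$. An endomorphism of $W$ is diagonal in the basis $(e_i)$ and preserves the flag. Applying it to $v_1,v_2,v_4,v_5,v_7,v_8$ in turn shows that it is a scalar. Hence the universal deformation ring exists and is formally smooth.
\end{proof}

\begin{rem}
Suppose that we enlarge $t_{\cT}(W)$, as in [HMS22], to the space of deformations for which only the flag on $W_e$ lifts. The image of such a class in $\rH^1(\ad(W)_{\dR})$ comes from $\rH^1(\ad_{\cT}(W)_{\dR})$, so its image under $\nu$ still lies in $\fp^0\cap\fp_{\cT}$. Thus both examples remain counterexamples for these larger spaces.
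\end{rem}

\begin{thebibliography}{HMS22}

\bibitem[Be08]{Be08} L. Berger, Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires, Algebra Number Theory 2 (2008), 91--120.

\bibitem[BD25]{BD25} C. Breuil, Y. Ding, Hodge filtration and crystalline representations of $\mathrm{GL}_n$, arXiv:2512.12153.

\bibitem[BHS19]{BHS19} C. Breuil, E. Hellmann, B. Schraen, A local model for the trianguline variety and applications, Publ. Math. IH\'ES 130 (2019), 299--412.

\bibitem[BM02]{BM02} C. Breuil, A. M\'ezard, Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_2(\mathbf{Z}_p)$ et de $\mathrm{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$ en $\ell=p$, Duke Math. J. 115 (2002), 205--310.

\bibitem[Ch11]{Ch11} G. Chenevier, On the infinite fern of Galois representations of unitary type, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 963--1019.

\bibitem[De90]{De90} P. Deligne, Cat\'egories tannakiennes, The Grothendieck Festschrift II, Progr. Math. 87 (1990), 111--195.

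\bibitem[DM82]{DM82} P. Deligne, J. S. Milne, Tannakian categories, Lecture Notes in Math. 900 (1982), 101--228.

\bibitem[FF18]{FF18} L. Fargues, J.-M. Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique, Ast\'erisque 406 (2018).

\bibitem[He26]{He26} Y. He, Towards the $p$-adic Hodge parameters in semistable representations of $\mathrm{GL}_n(\mathbf{Q}_p)$, arXiv:2604.01846.

\bibitem[HMS22]{HMS22} E. Hellmann, C. M. Margerin, B. Schraen, Density of automorphic points in deformation rings of polarized global Galois representations, Duke Math. J. 171 (2022); arXiv:1811.09116.

\bibitem[HS22]{HS22} V. Hernandez, B. Schraen, The infinite fern in higher dimensions, arXiv:2210.10564.

\bibitem[Liu08]{Liu08} R. Liu, Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring, Int. Math. Res. Not. (2008), no. 3.

\bibitem[Na09]{Na09} K. Nakamura, Classification of two-dimensional split trianguline representations of $p$-adic fields, Compos. Math. 145 (2009), 865--914.

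\bibitem[Na10]{Na10} K. Nakamura, Deformations of trianguline $B$-pairs, arXiv:1002.0353.

\bibitem[Na13]{Na13} K. Nakamura, Deformations of trianguline $B$-pairs and Zariski density of two dimensional crystalline representations, J. Math. Sci. Univ. Tokyo 20 (2013), 461--568.

\bibitem[Se80]{Se80} S. Sen, Continuous cohomology and $p$-adic Galois representations, Invent. Math. 62 (1980), 89--116.

\bibitem[Ta67]{Ta67} J. Tate, $p$-divisible groups, Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967), 158--183.

\end{thebibliography}

\end{document}
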